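\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ai}{Ai}

\title[Integral tests for the law of fractional logarithm]{Integral tests and the optimal moment condition for the law of fractional logarithm}
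\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which monotone boundaries are crossed infinitely often by the rescaled largest eigenvalue of a Wigner minor process. The answer is a pair of Kolmogorov--Erd\H{o}s type integral tests, one for each tail, valid in both symmetry classes. They refine the law of fractional logarithm (LFL) of Paquette and Zeitouni, which Bao, Cipolloni, Erd\H{o}s, Henheik and Kolupaiev proved for Wigner matrices with all moments finite, and they appear to be new even for the GUE. For identically distributed entries we need only a finite fourth moment, and this condition is necessary for the LFL.
\end{abstract}

\maketitle

{\footnotesize
\textit{Keywords:} Wigner minor process, upper and lower classes, noise stability, Lindeberg method.

\textit{2020 Mathematics Subject Classification:} 60B20, 60F15.\par}

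\section{Introduction and main results}

Let $X$ be an infinite real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) array of independent standardized random variables. Let $X^{(n)}$ be its $n\times n$ upper left corner, with largest eigenvalue $\mu_1(X^{(n)})$. The convergence of
\[
\lambda_1^{(n)}:=n^{1/6}\big(\mu_1(X^{(n)})-2\sqrt n\big)
\]
to the Tracy--Widom distribution $F_\beta$ \cite{TW94,TW96} is the counterpart of the central limit theorem for a normalized i.i.d.\ sum $S_n=n^{-1/2}\sum_{j\le n}Y_j$. For $S_n$, the almost sure fluctuations are described by the law of iterated logarithm, and two classical results give that law its final form. First, it holds precisely when the variance is finite \cite{HW,Strassen}. Second, for (say) bounded standardized summands and an increasing positive sequence $\phi_n$, the Kolmogorov--Erd\H{o}s--Feller \emph{integral test} \cite{Erdos,Feller} states that $S_n\ge\phi_n$ infinitely often (i.o.) if and only if $\sum_n n^{-1}\phi_n\ee^{-\phi_n^2/2}=\infty$.

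For $\lambda_1^{(n)}$ the iterated logarithm is replaced by the \emph{law of fractional logarithm} (LFL): almost surely,
\begin{equation}\label{eq:LFL}
\liminf_{n\to\infty}\frac{\lambda_1^{(n)}}{(\log n)^{1/3}}=-\Big(\frac8\beta\Big)^{1/3},\qquad
\limsup_{n\to\infty}\frac{\lambda_1^{(n)}}{(\log n)^{2/3}}=\Big(\frac1{2\beta}\Big)^{2/3}.
\end{equation}
For the GUE, the $\limsup$ was found by Paquette and Zeitouni \cite{PZ} in response to a question of Kalai, and the $\liminf$ was established by Baslingker, Basu, Bhattacharjee and Krishnapur \cite{BBBK}. The work closest to ours is that of Bao, Cipolloni, Erd\H{o}s, Henheik and Kolupaiev \cite{LFL}, who proved \eqref{eq:LFL} for all Wigner matrices with bounded moments of every order. The law has since been extended to the Gaussian $\beta$ corner process \cite{BaoXu} and to complex sample covariance matrices \cite{Yang}; see \cite{BB} for the Airy processes. These results concern the leading order of the extremal fluctuations.

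In this paper we prove the random matrix versions of both classical refinements. We give an integral test for each of the two tails. For identically distributed entries we show that the tests, and \eqref{eq:LFL} with them, hold as soon as the fourth moment is finite, while \eqref{eq:LFL} fails otherwise.

\medskip

The form of the tests can be guessed as follows. Put
\[
I_+(x):=\frac{2\beta}3x^{3/2},\qquad I_-(x):=\frac\beta{24}x^3+\frac{2-\beta}{3\sqrt2}x^{3/2}.
\]
For $x\ge1$, up to constant factors,
\begin{equation}\label{eq:TW}
T_+(x):=1-F_\beta(x)\sim x^{-3\beta/4}\ee^{-I_+(x)},\qquad
T_-(x):=F_\beta(-x)\sim x^{-\beta/16}\ee^{-I_-(x)}.
\end{equation}
The first relation follows from the Painlev\'e formulas of \cite{TW94,TW96}, and the second is proved in \cite{BBD}. Thus $T_\pm$ changes by a constant factor over a distance $r_\pm(x)^{-1/2}$, where
\[
r_+(x):=x,\qquad r_-(x):=x^4.
\]
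The sequence $\lambda_1^{(n)}$ moves diffusively and decorrelates after $n^{2/3}$ steps \cite{FN,minor}. As in Pickands' theory of Gaussian extremes \cite{Pickands}, a visit to the level $\pm x$ should therefore last about $n^{2/3}/r_\pm(x)$ steps. The expected number of visits to a boundary $\pm\phi_n$ is then $\sum_nn^{-2/3}r_\pm(\phi_n)T_\pm(\phi_n)$.

To justify this count one needs the tail probability and the duration of a visit up to constant factors. In \cite{LFL} both are determined up to factors $n^{o(1)}$. We obtain the required precision in the Gaussian case first. The \emph{correlation estimate}, which says that a visit is not shorter than predicted, is a sharpened form of the martingale argument introduced in \cite{LFL}. For the \emph{decorrelation estimate}, which says that it is not longer, we take a different route. Using zonal polynomials, we bound the correlation of two minors by the noise stability of a single Gaussian matrix, which is accessible through Schur complements. For the left tail the key fact is that the top eigenvalues crowd together when the largest one is pushed down, so that a very small noise already drives one of them back across the boundary.

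The passage to general entries is a separate comparison theorem that treats all minors at once. It uses no rigidity and no tail bounds, only the boundedness of resolvent entries. This is why four moments suffice.

\subsection{Main results}

\begin{definition}[Wigner minor process]\label{def:minor}
Let $X=(x_{ij})_{i,j\in\N}$ be real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$), with independent entries for $i\le j$ such that
\begin{equation}\label{eq:norm}
\E x_{ij}=0\quad(i\le j),\qquad \E|x_{ij}|^2=1,\quad \E x_{ij}^2=2-\beta\quad(i<j).
\end{equation}
We call $(X^{(n)})_{n\in\N}$ a Wigner minor process if, in addition,
\begin{equation}\label{eq:mom}
\sup_{i<j}\E|x_{ij}|^4+\sup_i\E x_{ii}^2<\infty
\quad\text{and}\quad
\sum_{i\le j}\Prob\big[|x_{ij}|>\epsilon\sqrt j\big]<\infty\ \text{ for all }\epsilon>0.
\end{equation}
We call it Gaussian if every $X^{(n)}$ is a GOE or GUE matrix, with density proportional to $\exp(-\frac\beta4\Tr (X^{(n)})^2)$.
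\end{definition}

Condition \eqref{eq:mom} holds whenever the moments of some order larger than four are uniformly bounded, so it covers the Wigner minor processes of \cite{LFL}. If the entries above the diagonal have a common law, and so do the diagonal entries, then \eqref{eq:mom} is equivalent to $\E|x_{12}|^4+\E x_{11}^2<\infty$.

\begin{theorem}[Integral tests]\label{thm:main}
Consider a Wigner minor process as in Definition \ref{def:minor}, and let $1\le\phi_1\le\phi_2\le\cdots$. Then
\begin{align*}
\Prob\big[\lambda_1^{(n)}\ge\phi_n\ \text{i.o.}\big]&=0\text{ or }1
&&\text{according as}&\sum_nn^{-2/3}\phi_n^{1-3\beta/4}\ee^{-I_+(\phi_n)}&<\infty\text{ or }=\infty,\\
\Prob\big[\lambda_1^{(n)}\le-\phi_n\ \text{i.o.}\big]&=0\text{ or }1
&&\text{according as}&\sum_nn^{-2/3}\phi_n^{4-\beta/16}\ee^{-I_-(\phi_n)}&<\infty\text{ or }=\infty.
\end{align*}
\end{theorem}

The following two consequences are derived in Section \ref{sec:cor}. We set $I_\pm(x):=0$ for $x<0$.

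\begin{corollary}[Second order LFL]\label{cor:second}
For every Wigner minor process, almost surely,
\[
\limsup_{n\to\infty}\frac{I_+(\lambda_1^{(n)})-\frac13\log n}{\log\log n}=\frac53-\frac\beta2,\qquad
\limsup_{n\to\infty}\frac{I_-(-\lambda_1^{(n)})-\frac13\log n}{\log\log n}=\frac73-\frac\beta{48}.
\]
In particular, \eqref{eq:LFL} holds in the stronger additive form
\begin{equation}\label{eq:additive}
\limsup_{n\to\infty}\Big[\lambda_1^{(n)}-\Big(\frac{\log n}{2\beta}\Big)^{2/3}\Big]=0=
\liminf_{n\to\infty}\Big[\lambda_1^{(n)}+\Big(\frac{8\log n}{\beta}\Big)^{1/3}\Big].
\end{equation}
\end{corollary}

Theorem \ref{thm:main} also decides what happens on the two curves in \eqref{eq:additive}. The upper one is crossed infinitely often in both symmetry classes. The lower one is crossed infinitely often for $\beta=2$, but only finitely often for $\beta=1$.

\begin{corollary}[Optimal moment condition]\label{cor:iff}
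Let $(x_{ij})_{i<j}$ and $(x_{ii})_i$ be two independent i.i.d.\ families satisfying \eqref{eq:norm}. If $\E x_{11}^2<\infty$, then \eqref{eq:LFL} holds if and only if $\E|x_{12}|^4<\infty$. If $\E x_{11}^2=\infty$, then \eqref{eq:LFL} fails for $X$ or for $-X$.
\end{corollary}

The LFL thus needs the same moments as the Bai--Yin law of large numbers \cite{BaiYin}. This is slightly more than the condition $s^4\Prob[|x_{12}|>s]\to0$, which characterizes Tracy--Widom convergence \cite{LeeYin}.

Finally we state the comparison theorem, proved in Section \ref{sec:comp}. It applies to arbitrary, not necessarily monotone, boundaries.

\begin{theorem}[Universality of envelopes]\label{thm:univ}
Fix $\beta$, a sign $\pm$, an exponent $0\le\gamma<1/3$ and any real sequence $(\phi_n)$. Then
\[
\limsup_{n\to\infty}\,n^\gamma\big(\pm\lambda_1^{(n)}-\phi_n\big)
\]
is almost surely equal to a constant in $[-\infty,\infty]$, which is the same for all Wigner minor processes.
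\end{theorem}

\subsection{Notations}
The letters $c,C$ denote positive constants that may depend on the law of $X$ and on parameters declared fixed. We write $f\lesssim g$ for $f\le Cg$, and $f\sim g$ for $f\lesssim g\lesssim f$. Matrix sizes are tacitly assumed to be large. The eigenvalues of an $n\times n$ Hermitian matrix $W$ are $\mu_1(W)\ge\dots\ge\mu_n(W)$, and $\lambda_j(W):=n^{1/6}(\mu_j(W)-2\sqrt n)$. A standard Gaussian vector has i.i.d.\ real ($\beta=1$) or complex ($\beta=2$) centered Gaussian entries of unit variance. The $\sigma$-field generated by $X^{(n)}$ is $\cF_n$. We use that if the eigenvalues of $M$ interlace those of $W$, then
\begin{equation}\label{eq:interlace}
|\Tr(z-W)^{-1}-\Tr(z-M)^{-1}|\le C/\Im z,\qquad \Im z>0.
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We treat divergent series in Section \ref{subsec:div} and convergent series in Section \ref{subsec:conv}. Until Section \ref{subsec:concl} the process is Gaussian. Fix a sign $\pm$ and write $T=T_\pm$, $r=r_\pm$. By \eqref{eq:TW}, for $x\ge1$, $y\ge0$ and fixed $K$,
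\begin{equation}\label{eq:reg}
T(x+y)\lesssim \ee^{-cy\sqrt{r(x)}}\,T(x),\qquad T\big(x-Kr(x)^{-1/2}\big)\lesssim T(x),\qquad (rT)(x+y)\lesssim (rT)(x).
\end{equation}
The first input is proved in Section \ref{sec:tails}. Bounds with the sharp exponential rate, in a much wider range of $x$, are in \cite{tails}.

\begin{proposition}[Tail estimates up to constants]\label{prop:tails}
Fix $K>0$. In the Gaussian case:
\begin{itemize}
\item[(a)] $cT_+(x)-Cn^{-2/3}\le\Prob[\lambda_1^{(n)}\ge x]\le CT_+(x)+Cn^{-2/3}$ for $x\ge1$;
\item[(b)] $\Prob[\lambda_1^{(n)}\le-x]\sim T_-(x)$ for $1\le x\le K(\log n)^{1/3}$.
\end{itemize}
\end{proposition}

For a large integer $N$ let $\ell:=(\log N)^{1/3}$. We call $x$ \emph{$N$-critical} if $N^{-1/2}\le T(x)\le N^{-1/5}$. Then $x\sim\ell^2$ for the sign $+$, and $x\sim\ell$ for the sign $-$. Define the tail events
\[
\mathfrak F_n(x):=\{\pm\lambda_1^{(n)}\ge x\}.
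\]
When $x$ is clear from the context we abbreviate $T(x),r(x)$ to $T,r$. For $N$-critical $x$, $N\le n\le3N$ and $y\ge0$, Proposition \ref{prop:tails}, \eqref{eq:reg} and monotonicity in $y$ give
\begin{equation}\label{eq:tails}
\Prob[\mathfrak F_n(x)]\sim T,\qquad \Prob[\mathfrak F_n(x-Kr^{-1/2})]\lesssim T,\qquad
\Prob[\mathfrak F_n(x+y)]\lesssim T\big(\ee^{-cy\sqrt r}+N^{-1/6}\big).
\end{equation}
We also use the rough bound of Ledoux and Rider \cite{LR},
\begin{equation}\label{eq:LR}
\Prob\big[|\lambda_1^{(n)}|\ge y\big]\le C\ee^{-cy^{3/2}},\qquad 1\le y\le n^{2/3}.
\end{equation}
The second input controls the quadratic forms that arise in Schur complements.

\begin{lemma}\label{lem:quad}
Fix $K\ge1$ and $\theta\in(0,1]$, and let $N\le n\le3N$. Let $W$ be an $n\times n$ GOE/GUE matrix, and let $M$ be either $W$ or a Hermitian matrix of size $n-1$ whose eigenvalues interlace those of $W$. Let $\bm a$ be a standard Gaussian vector independent of $M$. For $K^{-1}\ell^2\le v\le K\ell^2$ and $z=2\sqrt n+n^{-1/6}v(1+\ii)$,
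\[
\Prob\Big[\big|\bm a^*(z-M)^{-1}\bm a-\sqrt n+n^{1/6}\sqrt{v(1+\ii)}\big|>\theta n^{1/6}\sqrt v\Big]\le C\ee^{-c\theta^2v^{3/2}},
\]
where $c,C$ are absolute constants and $N\ge N_0(K,\theta)$.
\end{lemma}

\begin{proof}
Let $\eta=\Im z=n^{-1/6}v$ and
\[
s(z):=\tfrac12\big(z-\sqrt{z^2-4n}\big)=\sqrt n-n^{1/6}\sqrt{v(1+\ii)}+\mathcal O(\eta).
\]
In our normalization, the local law of Bourgade, Mody and Pain \cite[Theorem 1.1 and Remark 1.3]{BMP} states that
\[
\E|\Tr(z-W)^{-1}-s(z)|^q\le(Cq)^{q/2}\eta^{-q}\qquad(q\ge1,\ \ 0<\eta\le c\sqrt n,\ \ |\Re z|\le2\sqrt n+\eta).
\]
Put $R=(z-M)^{-1}$. By Markov's inequality and \eqref{eq:interlace}, we have $|\Tr R-s(z)|\le\frac\theta3n^{1/6}\sqrt v$ outside an event of probability $C\ee^{-c\theta^2v^3}$. In that case $\Tr RR^*=|\Im\Tr R|/\eta\le Cn^{1/3}v^{-1/2}$, and always $\|R\|\le n^{1/6}/v$. Now condition on $M$, diagonalize it, and apply Bernstein's inequality to $\bm a^*R\bm a-\Tr R$.
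\end{proof}

Set $z_0:=2\sqrt n+n^{-1/6}K_0\ell^2(1+\ii)$. By \eqref{eq:LR} and Lemma \ref{lem:quad} we can fix $K_0$ so large that, with probability $1-\mathcal O(N^{-10})$,
\begin{equation}\label{eq:good}
|\lambda_1(W)|\le\tfrac12K_0\ell^2,\qquad \bm a^*(z_0-M)^{-1}\bm a=\sqrt n+\mathcal O(n^{1/6}\ell).
\end{equation}
This will be combined with the elementary inequality
\begin{equation}\label{eq:real}
\frac1{E-\mu}\ge\Re\frac1{z_0-\mu}\qquad\text{for }\mu<E\le\Re z_0 .
\end{equation}

\subsection{Decorrelation estimate: Divergent series}\label{subsec:div}
The next result is proved in Section \ref{sec:decor}.

\begin{proposition}[Decorrelation on the exact scale]\label{prop:decor}
Let $x$ be $N$-critical and $N\le n\le2N$.
\begin{itemize}
\item[(a)] If $n+\sqrt N\le m\le2N$, then
\[
\Prob[\mathfrak F_n(x)\cap\mathfrak F_m(x)]\lesssim T^2+T\exp\Big(-c\big(r\,(m-n)N^{-2/3}\big)^{1/52}\Big).
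\]
\item[(b)] If $x'$ is $N'$-critical, $N'\le m\le2N'$ and $m\ge\frac43n$, then $\Prob[\mathfrak F_n(x)\cap\mathfrak F_m(x')]\lesssim T(x)T(x')$.
\end{itemize}
\end{proposition}

Since constant factors are lost here, we need a zero-one law of Hewitt--Savage type.

\begin{lemma}\label{lem:01}
In the Gaussian case the tail $\sigma$-field of $(\lambda_1^{(n)})_{n\in\N}$ is trivial.
\end{lemma}

\begin{proof}
A permutation of finitely many indices, applied to rows and columns, preserves the law of $X$ and every tail event $A$. Choose $k$ and $A'\in\cF_k$ with $\Prob[A\triangle A']\le\epsilon$. Exchanging $\{1,\dots,k\}$ with $\{k+1,\dots,2k\}$ turns $A'$ into an event $A''$ independent of $A'$, with $\Prob[A\triangle A'']\le\epsilon$. Hence $|\Prob[A]-\Prob[A]^2|\le4\epsilon$.
\end{proof}

Let $N_k:=2^k$, and let $x_k$ be $N_k$-critical for all large $k$. We claim that
\begin{equation}\label{eq:div}
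\sum_kN_k^{1/3}(rT)(x_k)=\infty\quad\Longrightarrow\quad
\Prob\Big[\max_{N_k\le n\le2N_k}\pm\lambda_1^{(n)}\ge x_k\ \text{ i.o.}\Big]=1 .
\end{equation}
Take a maximal arithmetic progression in $[N_k,\frac32N_k]$ with spacing $\lceil N_k^{2/3}/r(x_k)\rceil$, and set $A_n:=\mathfrak F_n(x_k)$ for its points $n$. Let $\Sigma_L$ be the sum of $\Prob[A_n]$ over these points for $k_0\le k\le L$, with $k_0$ large. By \eqref{eq:tails}, $\Sigma_L\to\infty$. Apply Proposition \ref{prop:decor}(a) to pairs from the same progression and (b) to all other pairs. Since $\sum_j\exp(-cj^{1/52})<\infty$, we get
\[
\sum_{n,m}\Prob[A_n\cap A_m]\lesssim\Sigma_L^2+\Sigma_L .
\]
By the Kochen--Stone lemma \cite{KS}, $\Prob[A_n\text{ i.o.}]\ge\limsup_L\Sigma_L^2/\sum_{n,m}\Prob[A_n\cap A_m]>0$. Lemma \ref{lem:01} now gives \eqref{eq:div}.

\subsection{Martingale inequalities: Convergent series}\label{subsec:conv}

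\begin{proposition}[Maximal inequality]\label{prop:max}
If $x$ is $N$-critical, then
\[
\Prob\Big[\max_{N\le n\le2N}\pm\lambda_1^{(n)}\ge x\Big]\lesssim N^{1/3}\,r\,T .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Lower bound on the increments.} We follow \cite[Section 2.2]{LFL}, with \eqref{eq:good} in place of rigidity. Let $N\le n<3N$, and let $(\bm a,g)$ be the last column of $X^{(n+1)}$. Let $\xi_\alpha$ be the coordinates of $\bm a$ in the eigenbasis of $X^{(n)}$, and write $\mu_\alpha=\mu_\alpha(X^{(n)})$. Almost surely $\mu':=\mu_1(X^{(n+1)})>\mu_1$, and the eigenvalue equation reads
\[
\frac{|\xi_1|^2}{\mu'-\mu_1}=\mu'-g-\sum_{\alpha\ge2}\frac{|\xi_\alpha|^2}{\mu'-\mu_\alpha}.
\]
With probability $1-\mathcal O(N^{-10})$, \eqref{eq:good} holds for $M=X^{(n)}$, we have $|\lambda_1^{(n+1)}|\le\frac12K_0\ell^2$ and hence $\mu'\le\Re z_0$, and $g^2+|\xi_1|^2\lesssim\ell^3$. By \eqref{eq:real} the sum over $\alpha\ge2$ is then at least
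\[
\Re\,\bm a^*(z_0-X^{(n)})^{-1}\bm a-|\xi_1|^2/\Im z_0\ge\sqrt n-Cn^{1/6}\ell .
\]
Thus $\mu'-\mu_1\ge n^{-1/2}|\xi_1|^2(1-Cn^{-1/3}\ell)$. Moreover,
\[
\lambda_1^{(n+1)}-\lambda_1^{(n)}=n^{1/6}(\mu'-\mu_1-n^{-1/2})+\mathcal O(\ell^2/n).
\]
So on an event $\Omega$ with $\Prob[\Omega^c]\lesssim N^{-9}$ we have, for all $N\le n<3N$,
\begin{equation}\label{eq:incr}
\lambda_1^{(n+1)}-\lambda_1^{(n)}\ge\zeta_n:=n^{-1/3}(|\xi_1|^2-1)-C\ell N^{-2/3}(|\xi_1|^2+1).
\end{equation}
Here $\xi_1=\xi_1^{(n)}$ is standard Gaussian, $\cF_{n+1}$-measurable and independent of $\cF_n$. In particular $|\E\zeta_n|\lesssim\ell N^{-2/3}$ and $\E\zeta_n^2\lesssim N^{-2/3}$.

\emph{Step 2: Right tail.} Let $L=\lceil N^{2/3}/x\rceil$ and $N\le m\le2N$. Let $\tau$ be the first $n\ge m$ with $\lambda_1^{(n)}\ge x$. For $m\le k\le m+L$, the sum $\sum_{n=k}^{m+L-1}\zeta_n$ is independent of $\{\tau=k\}$, and its second moment is $\mathcal O(x^{-1}+\ell^2x^{-2})=\mathcal O(x^{-1})$. For a large constant $K$ it therefore exceeds $-Kx^{-1/2}$ with probability at least $1/2$. By \eqref{eq:incr} and \eqref{eq:tails},
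\[
\tfrac12\Prob[\tau\le m+L]\le\Prob\big[\lambda_1^{(m+L)}\ge x-Kx^{-1/2}\big]+\Prob[\Omega^c]\lesssim T.
\]
It remains to cover $[N,2N]$ by $\mathcal O(N^{1/3}x)$ intervals $[m,m+L]$.

\emph{Step 3: Left tail.} Take a smooth nonincreasing function $f$ that equals $1$ on $(-\infty,-x]$ and $0$ on $[-x+x^{-2},\infty)$, with $|f'|\lesssim x^2$ and $|f''|\lesssim x^4$. Put $D_n:=f(\lambda_1^{(n)}+\zeta_n)-f(\lambda_1^{(n)})$. If $\lambda_1^{(n)}>-x+2x^{-2}$, then $D_n=0$ unless $|\zeta_n|>x^{-2}$. Otherwise we use Taylor's formula. This gives
\[
\E[D_n\mid\cF_n]\le C(x^2\ell+x^4)N^{-2/3}\,\one\big(\lambda_1^{(n)}\le-x+2x^{-2}\big)+N^{-10}.
\]
Let $\tau$ be the minimum of $2N$ and the first $n\ge N$ with $\lambda_1^{(n)}\le-x$. Since $f$ is nonincreasing and $|D_n|\le1$, \eqref{eq:incr} implies
\[
f(\lambda_1^{(\tau)})\le f(\lambda_1^{(N)})+\sum_{n=N}^{2N-1}\one(\tau>n)D_n+(N+1)\one_{\Omega^c}.
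\]
The expectation of the left side bounds the probability in question. By \eqref{eq:tails}, the expectation of the right side is $\mathcal O(N^{1/3}x^4T)$.
\end{proof}

\subsection{Concluding the proof}\label{subsec:concl}
By \eqref{eq:TW}, the series in Theorem \ref{thm:main} is comparable to
\[
\mathcal I(\phi):=\sum_nn^{-2/3}(rT)(\phi_n).
\]
For large $n$ define increasing sequences $\underline\phi_n<\overline\phi_n$ by $T(\underline\phi_n)=n^{-1/4}$ and $T(\overline\phi_n)=n^{-2/5}$.

Suppose first that $\underline\phi_n\le\phi_n\le\overline\phi_n$ for large $n$. By \eqref{eq:reg}, $\mathcal I(\phi)$ is finite if and only if $\sum_kN_k^{1/3}(rT)(\phi_{N_k})$ is, and shifting $\phi_{N_k}$ by $\mathcal O(1/k)$ changes $r$ and $T$ by bounded factors. If $\mathcal I(\phi)<\infty$, apply Proposition \ref{prop:max} with $N=N_k$ and $x=\phi_{N_k}-1/k$, and then the Borel--Cantelli lemma. If $\mathcal I(\phi)=\infty$, apply \eqref{eq:div} with $x_k=\phi_{N_{k+1}}+1/k$. In the Gaussian case we obtain, almost surely,
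\[
\limsup_{n\to\infty}n^{1/4}\big(\pm\lambda_1^{(n)}-\phi_n\big)=
\begin{cases}-\infty,&\mathcal I(\phi)<\infty,\\+\infty,&\mathcal I(\phi)=\infty.\end{cases}
\]
By Theorem \ref{thm:univ} the same holds for every Wigner minor process. This proves the theorem for such $\phi$.

For general $\phi$ put $\widetilde\phi:=\min(\max(\phi,\underline\phi),\overline\phi)$. Since $\mathcal I(\overline\phi)<\infty$, we have $\pm\lambda_1^{(n)}<\overline\phi_n$ eventually. Also, any nondecreasing sequence that is at most $\underline\phi_n$ for infinitely many $n$ has a divergent series, because for these $n$ its $n$-th partial sum is $\gtrsim n^{1/3}n^{-1/4}$.

If $\mathcal I(\phi)<\infty$, it follows that $\widetilde\phi=\min(\phi,\overline\phi)$ eventually and $\mathcal I(\widetilde\phi)<\infty$. Hence $\pm\lambda_1^{(n)}<\widetilde\phi_n\le\phi_n$ eventually. If $\mathcal I(\phi)=\infty$, then either $\widetilde\phi_n=\underline\phi_n$ infinitely often or $\widetilde\phi_n\le\phi_n$ eventually, and in both cases $\mathcal I(\widetilde\phi)=\infty$. Hence $\widetilde\phi_n\le\pm\lambda_1^{(n)}<\overline\phi_n$ infinitely often, and for these $n$ we have $\widetilde\phi_n\ge\phi_n$. \qed

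\section{Decorrelation estimate: Proof of Proposition \ref{prop:decor}}\label{sec:decor}

Let $W,W'$ be independent $n\times n$ GOE/GUE matrices. For $\rho\in[0,1)$ set
\[
\sigma:=\sqrt{1-\rho^2},\qquad W^\rho:=\rho W+\sigma W',\qquad t:=n^{1/3}\sigma^2 .
\]
The \emph{noise stability} of a set $A$ of $n\times n$ matrices is $\cS_\rho(A):=\Prob[W\in A,\,W^\rho\in A]$. If $\one_A=\sum_df_d$ is the Wiener chaos expansion, then Mehler's formula gives $\cS_\rho(A)=\sum_d\rho^d\|f_d\|_2^2$. In particular $\cS_\rho(A)$ is nonincreasing in $t$. The proof has two steps.

\begin{proposition}[Step 1: From two minors to one matrix]\label{prop:zonal}
Let $n<m$, and let $A$ and $B$ be conjugation invariant Borel sets of matrices of sizes $n$ and $m$. In the Gaussian case, with $\rho=\exp(-\frac{m-n}{6m})$,
\[
\Prob[X^{(n)}\in A,\ X^{(m)}\in B]\le\sqrt{\cS_\rho(A)\cS_\rho(B)}+\ee^{-(m-n)/6}.
\]
\end{proposition}

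\begin{proposition}[Step 2: Noise stability of tail events]\label{prop:noise}
Let $x$ be $N$-critical, $N\le n\le2N$, and $A=\{W:\pm\lambda_1(W)\ge x\}$. Then, uniformly in $\rho\in[0,1)$,
\[
\cS_\rho(A)\lesssim T^2+T\exp\big(-c(rt)^{1/52}\big).
\]
\end{proposition}

In Proposition \ref{prop:decor}(a) we have $t\sim(m-n)N^{-2/3}$ for both matrix sizes. In (b) we have $t\sim n^{1/3}$ and $t\sim m^{1/3}$ respectively, so the two stabilities are $\mathcal O(T(x)^2)$ and $\mathcal O(T(x')^2)$. The term $\ee^{-(m-n)/6}$ is negligible in both cases. Thus the two steps prove Proposition \ref{prop:decor}. \qed

\subsection{Zonal polynomials: Proof of Proposition \ref{prop:zonal}}
We use the following facts from \cite{James}. The real ($\beta=1$) or complex ($\beta=2$) zonal polynomials $C_\kappa$, indexed by the partitions $\kappa$ of $d$ with at most $m$ parts, form a basis of the conjugation invariant homogeneous polynomials of degree $d$ on $m\times m$ matrices. Let $P$ be the projection onto the first $n$ coordinates, and let $U$ be Haar orthogonal or unitary. Then
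\begin{equation}\label{eq:zonal}
\E_U\,C_\kappa(PUYU^*P)=s_\kappa C_\kappa(Y),\qquad
s_\kappa=\frac{C_\kappa(I_n)}{C_\kappa(I_m)}=\prod_{i}\prod_{j=1}^{\kappa_i}\frac{n-i+1+\frac2\beta(j-1)}{m-i+1+\frac2\beta(j-1)}.
\end{equation}
If $\kappa$ has more than $n$ parts, then $s_\kappa=0$. Otherwise all factors lie in $[0,1]$. At least $\min(d,m)$ of them have $j\le m$, and these are at most $1-\frac{m-n}{3m}\le\rho^2$. So $0\le s_\kappa\le\rho^{2\min(d,m)}$.

Let $\mathcal H_d$ be the conjugation invariant part of the $d$-th Wiener chaos of $X^{(m)}$. Let $\mathcal Q$ be the operator on $\mathcal H_d$ that first takes the conditional expectation given $\cF_n$ and then averages over conjugations. It is the compression of an orthogonal projection, so it is self-adjoint and $\langle g,\mathcal Qg\rangle=\|\E[g\mid\cF_n]\|_2^2$. Wick ordering is a bijection from the homogeneous polynomials of degree $d$ onto the $d$-th chaos. It commutes with conjugations, and it turns the substitution $Y\mapsto PYP$ into $\E[\,\cdot\mid\cF_n]$. By \eqref{eq:zonal} the eigenvalues of $\mathcal Q$ are therefore the numbers $s_\kappa$, and
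\[
\|\E[g\mid\cF_n]\|_2\le(\rho^d+\rho^m)\|g\|_2,\qquad g\in\mathcal H_d .
\]
Let $f_d$ and $g_d$ be the chaos components of $\one_A(X^{(n)})$ and $\one_B(X^{(m)})$. Then $f_d$ is $\cF_n$-measurable and $g_d\in\mathcal H_d$. The probability in question equals $\sum_d\E f_dg_d\le\sum_d(\rho^d+\rho^m)\|f_d\|_2\|g_d\|_2$, and the Cauchy--Schwarz inequality finishes the proof. \qed

\subsection{Schur complements: Proof of Proposition \ref{prop:noise}}
The ordered eigenvalues of $W$ have density
\[
p_n(\bm\mu)\propto\prod_{i<j}(\mu_i-\mu_j)_+^\beta\prod_i\ee^{-\beta\mu_i^2/4}.
\]
The crowding effect mentioned in the introduction comes from the following lemma.

\begin{lemma}[Contraction lemma]\label{lem:contr}
Let $k\le n$, $\theta\in(0,1]$ and $\bar\lambda_k:=\frac1k\sum_{i\le k}\lambda_i(W)$. For every $y\in\R$,
\[
\Prob\big[\theta\lambda_1(W)+(1-\theta)\bar\lambda_k\le y\big]\le\theta^{-k^2}\,\Prob[\lambda_1(W)\le y].
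\]
\end{lemma}

\begin{proof}
Let $\bar\mu$ be the mean of $\mu_1,\dots,\mu_k$. Set $\mu_i':=\theta\mu_i+(1-\theta)\bar\mu$ for $i\le k$, and $\mu_i':=\mu_i$ for $i>k$. This linear map preserves the ordering and has determinant $\theta^{k-1}$. The function $V(u)=\sum_{j>k}\log(u-\mu_j)-u^2/4$ is concave for $u>\mu_{k+1}$, so
\[
\sum_{i\le k}V(\mu_i')\ge\theta\sum_{i\le k}V(\mu_i)+(1-\theta)kV(\bar\mu)\ge\sum_{i\le k}V(\mu_i).
\]
Hence $p_n(\bm\mu')\ge\theta^{\beta k(k-1)/2}p_n(\bm\mu)$. The map sends the event on the left into the event on the right, and $k-1+\beta k(k-1)/2\le k^2$.
\end{proof}

To prove Proposition \ref{prop:noise} it suffices to show
\begin{align}
\cS_\rho(A)&\lesssim T\exp(-c(rt)^{1/4})&&\text{if }1\le rt\le\ell,\label{eq:short}\\
\cS_\rho(A)&\lesssim T^2&&\text{if }t\ge\ell^9.\label{eq:long}
\end{align}
Indeed, for $rt\le1$ the bound $\cS_\rho(A)\lesssim T$ is enough. In the remaining range $\ell\le rt\lesssim\ell^{13}$, monotonicity in $t$ and \eqref{eq:short} give $\cS_\rho(A)\lesssim T\exp(-c\ell^{1/4})$, which is the claim.

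We work in the eigenbasis of $W$. There $W=\mathrm{diag}(\mu_1,\dots,\mu_n)$, and $W'$ is still a GOE/GUE matrix independent of $W$. Let $g_i$ be the $i$-th diagonal entry of $W'$, let $\bm a_i$ be the rest of its $i$-th column, and let $M_i$ be $W^\rho$ with row and column $i$ removed. Then $\bm a_i$ is independent of $M_i$, and $M_i$ interlaces the GOE/GUE spectrum of $W^\rho$. Hence \eqref{eq:good} applies to $(\bm a_i,M_i)$. Put $E:=2\sqrt n\pm n^{-1/6}x$, and note that
\begin{equation}\label{eq:rho}
2(1-\rho)-\sigma^2=(1-\rho)^2\in[\sigma^4/4,\sigma^4].
\end{equation}

\begin{proof}[Proof of \eqref{eq:short} for the right tail]
Given $\mu_1$, the density of $(\mu_2,\dots,\mu_n)$ is proportional to $p_{n-1}$ times the nonincreasing function $\prod_{j\ge2}(\mu_1-\mu_j)_+^\beta$. Since $u\mapsto u_+^\beta$ is log-concave, we have $p_{n-1}(\bm\mu\vee\bm\nu)p_{n-1}(\bm\mu\wedge\bm\nu)\ge p_{n-1}(\bm\mu)p_{n-1}(\bm\nu)$. By the FKG inequality for such densities \cite{KR}, a nondecreasing and a nonincreasing function are negatively correlated under $p_{n-1}$. Now $\mu_1(W^\rho)$ is nondecreasing in $(\mu_2,\dots,\mu_n)$. So we only increase $\cS_\rho(A)$ if we replace this vector by an independent sample from $p_{n-1}$. After a Haar rotation of the last $n-1$ coordinates, this yields
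\[
\cS_\rho(A)\le\Prob\left[\mu_1\ge E,\ \ \mu_1\begin{pmatrix}\rho\mu_1+\sigma g&\sigma\bm a^*\\\sigma\bm a&M\end{pmatrix}\ge E\right].
\]
Here $\mu_1=\mu_1(W)$, $g$ is $\mathcal N(0,2/\beta)$, $\bm a$ is standard Gaussian, $M$ is GOE/GUE of size $n-1$, and all four are independent.

Let $\eta=n^{-1/6}x$ and $Q=\bm a^*(E+\ii\eta-M)^{-1}\bm a$. By \eqref{eq:LR}, $\mu_1(M)\le E-\eta/2$ with probability $1-\mathcal O(N^{-c})$. For $u\ge\eta/2$ we have $1/u\le(u+2\eta)/(u^2+\eta^2)$. We apply Lemma \ref{lem:quad} with $v=x$ and $\theta=1/100$, and use $\Re\sqrt{1+\ii}>1.09$ and $\Im\sqrt{1+\ii}<0.46$. With probability $1-\mathcal O(N^{-c})$ over $(\bm a,M)$,
\[
\bm a^*(E-M)^{-1}\bm a\le\Re Q+2|\Im Q|\le\sqrt n-\tfrac1{10}n^{1/6}\sqrt x .
\]
On this event the block matrix has an eigenvalue $\ge E$ only if $\rho\mu_1+\sigma g+\sigma^2\bm a^*(E-M)^{-1}\bm a\ge E$. By \eqref{eq:rho}, $(1-\rho)E\ge\sigma^2\sqrt n$, so together with $\mu_1\ge E$ this forces
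\[
(\lambda_1(W)-x)+\sqrt t\,g\ge\tfrac1{10}t\sqrt x .
\]
Thus $\lambda_1(W)\ge x+t\sqrt x/20$ or $g\ge\sqrt{tx}/20$. By independence and \eqref{eq:tails}, $\cS_\rho(A)\lesssim T(\ee^{-ctx}+N^{-c})$, which implies \eqref{eq:short}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:short} for the left tail]
Let $k:=\lfloor(x^4t)^{1/4}\rfloor\le\ell^{1/4}$ and $y:=C_1\sqrt t$, so that $x^2y\ge C_1k^2$. If $\lambda_1(W)\le-x$ and $\lambda_k(W)\le-x-y$, then $\frac12(\lambda_1(W)+\bar\lambda_{2k})\le-x-y/4$. By Lemma \ref{lem:contr} and \eqref{eq:tails}, for a large constant $C_1$,
\begin{equation}\label{eq:crowd}
\Prob[W\in A,\ \lambda_k(W)\le-x-y]\lesssim16^{k^2}T\big(\ee^{-cC_1k^2}+N^{-1/6}\big)\lesssim T\ee^{-k}.
\end{equation}
Suppose now that $\lambda_k(W)>-x-y$ and $\mu_1(W^\rho)<E$. Then $E-W^\rho$ is positive definite, so $\mu_1(M_i)<E$ and
\[
\rho\mu_i+\sigma g_i+\sigma^2\bm a_i^*(E-M_i)^{-1}\bm a_i<E,\qquad i\le k .
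\]
By \eqref{eq:good} and \eqref{eq:real}, all these quadratic forms are at least $\sqrt n-Cn^{1/6}\ell$, except on an event of probability $\mathcal O(N^{-9})$. Insert $\mu_i>E-n^{-1/6}y$ and \eqref{eq:rho}, and multiply by $n^{1/6}$. We get
\[
\sqrt t\,g_i\le y+t^2+Ct\ell,\qquad i\le k.
\]
Since $t\lesssim\ell^{-3}$, this means $\max_{i\le k}g_i\le C_2$ for a constant $C_2$. The $g_i$ are i.i.d.\ Gaussian and independent of $W$, so $\Prob[W\in A,\ \max_{i\le k}g_i\le C_2]\lesssim T\ee^{-ck}$. Together with \eqref{eq:crowd} this proves \eqref{eq:short}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:long}]
As in \cite{Chat14,minor}, decorrelation will follow from a bound on an eigenvector overlap. Let $\bm u,\bm v$ be the normalized top eigenvectors of $W$ and $W^\rho$, and let $t\ge\ell^9$. We have $\bm u^*(z_0-W^\rho)^{-1}\bm u=n^{1/6}/\Delta$, where by \eqref{eq:good} and \eqref{eq:rho}, with probability $1-\mathcal O(N^{-10})$,
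\[
\Delta=n^{1/6}\big(z_0-\rho\mu_1-\sigma g_1-\sigma^2\bm a_1^*(z_0-M_1)^{-1}\bm a_1\big)=n^{2/3}(1-\rho)^2+\mathcal O(t\ell).
\]
The main term is real and at least $t^2/4$, so $|\Im\Delta^{-1}|\lesssim\ell t^{-3}$. On the other hand, when $|\lambda_1(W^\rho)|\le K_0\ell^2$, the spectral theorem gives $|\Im\Delta^{-1}|\gtrsim\ell^{-2}|\bm u^*\bm v|^2$. Hence
\begin{equation}\label{eq:overlap}
|\bm u^*\bm v|^2\lesssim\ell^3t^{-3}\quad\text{with probability }1-\mathcal O(N^{-10}).
\end{equation}

Let $\psi(y):=\exp(-\ell^6(x\mp y)_+)$ and $\mathcal R(\rho):=\E\,\psi(\lambda_1(W))\psi(\lambda_1(W^\rho))\ge\cS_\rho(A)$. By \eqref{eq:tails},
\[
\mathcal R(0)^{1/2}=\E\psi(\lambda_1(W))\le\Prob[\mathfrak F_n(x-\ell^{-3})]+N^{-1}\lesssim T.
\]
The function $\psi\circ\lambda_1$ is Lipschitz, $\nabla\lambda_1(W)=n^{1/6}\bm u\bm u^*$, and $|\psi'|\le\ell^6\psi$. Gaussian integration by parts and \eqref{eq:overlap} give, whenever $t=t(\rho)\ge\ell^9$,
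\[
\mathcal R'(\rho)=\frac2\beta n^{1/3}\,\E\big[\psi'(\lambda_1(W))\psi'(\lambda_1(W^\rho))|\bm u^*\bm v|^2\big]\le Cn^{1/3}\ell^{15}t^{-3}\,\mathcal R(\rho)+N^{-5}.
\]
Since $\int_0^\rho n^{1/3}t(\rho')^{-3}\dif\rho'\le2t(\rho)^{-2}\le2\ell^{-18}$, Gr\"onwall's inequality yields $\mathcal R(\rho)\lesssim T^2$.
\end{proof}

\section{Comparison of all minors: Proof of Theorem \ref{thm:univ}}\label{sec:comp}

The theorem follows from the next proposition.

\begin{proposition}\label{prop:series}
Fix $\beta$, a sign, $0<\gamma'<1/3$ and a real sequence $(\psi_n)$. The probability that
\[
\sum_n\exp\big(n^{\gamma'}(\pm\lambda_1^{(n)}-\psi_n)\big)<\infty
\]
is the same for all Wigner minor processes.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Let $U$ be the $\limsup$ in the theorem. In the Gaussian case it is almost surely a constant $u$, by Lemma \ref{lem:01}. Take $\gamma'\in(\gamma,1/3)$ and $\psi_n=\phi_n+sn^{-\gamma}$ with $s\in\R$. The series converges on $\{U<s\}$ and diverges on $\{U>s\}$. If $s>u$, it converges almost surely in the Gaussian case, hence for every process, and so $U\le s$ almost surely. In the same way $U\ge s$ almost surely if $s<u$.
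\end{proof}

We prove Proposition \ref{prop:series} by comparing $X$ with the Gaussian array. Set
\[
\delta:=\tfrac13-\gamma',\qquad\epsilon:=\delta/24,\qquad\omega:=\tfrac12-2\epsilon.
\]
By \eqref{eq:mom} and a diagonal argument, there is a nondecreasing sequence $b_j$ with $\sqrt j/\log(j+2)\le b_j=o(\sqrt j)$ such that $\sum_{i\le j}\Prob[|x_{ij}|>b_j]<\infty$. The same sum is finite for the Gaussian array.

Fix a large $N$. The \emph{level} of a position $e=\{i,j\}$ is $J_e:=\max(i,j,N)$. In both arrays replace each entry $x_e$ by $x_e\one(|x_e|\le b_{J_e})$. By dominated convergence,
\begin{equation}\label{eq:trunc}
\Prob[\text{the truncation changes some entry}]\to0\qquad(N\to\infty).
\end{equation}
Off the diagonal, the truncation changes first moments by $\mathcal O(b_{J_e}^{-3})$ and second moments by $\mathcal O(b_{J_e}^{-2})$. On the diagonal it changes the mean by $\mathcal O(b_{J_e}^{-1})$. We call a Hermitian array $Y$ with independent entries \emph{admissible} if each entry has the law of the corresponding entry of one of the two truncated arrays. All estimates below are uniform over admissible arrays.

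\subsection{A priori bound on the resolvent}
For $n\ge N$ let $H=n^{-1/2}Y^{(n)}$, $G(z)=(H-z)^{-1}$, $\Gamma(z)=\max_{a,b}|G_{ab}(z)|$, and
\[
\eta:=n^{-1+\epsilon},\qquad\Gamma_n(Y):=1+\sup_{E\in\R}\Gamma(E+\ii\eta)\le2n.
\]
The following weak local law is proved by the usual continuity argument; compare \cite{Agg,HKM}. We include the proof because the entries of $H$ are bounded only by $b_n/\sqrt n$, which may tend to zero arbitrarily slowly.

\begin{lemma}\label{lem:local}
For any fixed $D$, all large $N$ and all $n\ge N$, we have $\Prob[\Gamma_n(Y)>7]\le n^{-D}$.
\end{lemma}

\begin{proof}
In this proof, \emph{likely} means with probability at least $1-n^{-D'}$ for an arbitrarily large fixed $D'$, and $o(1)$ is deterministic and may depend on $D'$. Fix $z$ with $\eta\le\Im z\le1$ and an index $i$. Let $\bm h$ be the $i$-th column of $H$ without $h_{ii}$, let $G'$ be the resolvent of the complementary minor, and put $\Gamma'=1+\max_{k,l}|G'_{kl}|$. We claim that it is likely that
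\begin{equation}\label{eq:lde}
\|G'\bm h\|_\infty+\|\bm h^*G'\|_\infty+\big|\bm h^*G'\bm h-n^{-1}\Tr G'\big|\le o(1)\,\Gamma'.
\end{equation}
Write $\bm h=\bm h'+\bm h''$, where $h_k'$ is $h_k\one(|h_k|\le n^{-1/5})$ minus its mean. These means have total modulus $\mathcal O(n^{-1/2}\sum_kb_k^{-3}+n^{-2/5})=o(1)$. Similarly $\sum_k|\E|h_k'|^2-n^{-1}|=o(1)$. Since $\Prob[|h_k|>n^{-1/5}]\lesssim n^{-6/5}$, the probability that $L$ of the entries exceed $n^{-1/5}$ is at most $(Cn^{-1/5})^L$. Each entry is at most $b_n/\sqrt n$, so it is likely that $\|\bm h''\|_1=o(1)$. It therefore suffices to prove \eqref{eq:lde} for $\bm h'$.

Condition on $G'$. The $h'_k$ are independent and centered, with $|h_k'|\le2n^{-1/5}$ and $\E|h_k'|^2\le1/n$. By the Ward identity, every row and column of $G'$ has squared norm at most $n^{1-\epsilon}\Gamma'$. By Bernstein's inequality it is likely that all the sums $\sum_lG'_{kl}h'_l$ and $w_k:=\sum_{l<k}G'_{kl}h_l'$, and their transposed versions, are at most $n^{-\epsilon/4}\Gamma'$ in modulus. The martingale form of Bernstein's inequality, applied to $\sum_k\overline{h'_k}w_k\one(|w_k|\le n^{-\epsilon/4}\Gamma')$ and to its transposed version, then bounds the off-diagonal part of the quadratic form by $(\log n)^2n^{-\epsilon/4}\Gamma'$. Finally, the terms of $\sum_k(|h_k'|^2-\E|h_k'|^2)G'_{kk}$ are $\mathcal O(n^{-2/5}\Gamma')$, with total variance $\mathcal O(\Gamma'^2/n)$. One more application of Bernstein's inequality gives \eqref{eq:lde}.

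Suppose that \eqref{eq:lde} holds for all $i$ and that $\Gamma(z)\le9$. For $k,l\ne i$, the Schur complement formulas read
\[
G'_{kl}=G_{kl}+G_{ki}(\bm h^*G')_l,\qquad G_{ki}=-G_{ii}(G'\bm h)_k,\qquad G_{ii}^{-1}=h_{ii}-z-\bm h^*G'\bm h .
\]
The first gives $\Gamma'\le10+o(1)\Gamma'$, so $\Gamma'\le11$. The second shows that the off-diagonal entries of $G$ are $o(1)$. The third and \eqref{eq:interlace} give $G_{ii}^{-1}=-z-n^{-1}\Tr G+o(1)$. Thus $G_{ii}-G_{jj}=o(1)$ for all $i,j$, and
\[
G_{ii}^2+zG_{ii}+1=o(1).
\]
Consequently it is likely that $\Gamma(z)\notin[5,9]$ if $|z|\le4$, and that $\Gamma(z)\notin[\frac12,\frac52]$ if $|z|\ge3$.

Take a union bound over a grid of mesh at most $n^{-3}$ in $\{|\Re z|\le2n,\ \eta\le\Im z\le1\}$. On this set $\Gamma$ is $n^2$-Lipschitz, and $\Gamma\le1$ when $\Im z=1$. Descend along vertical lines, using the first forbidden interval if $|\Re z|\le3$ and the second otherwise. This gives $\Gamma\le6$ throughout. For $|\Re z|>2n$ the bound is trivial, since $\|H\|\le n$.
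\end{proof}

\subsection{A smooth version of the largest eigenvalue}
We use a variant of the barrier of Batson, Spielman and Srivastava \cite{BSS}. Let $p:=\lceil1/\epsilon\rceil$, and let $\widehat E=\widehat E(H)$ be the unique solution $E>\mu_1(H)$ of
\[
\Psi(E,H):=\Tr(E-H)^{-p}=\eta^{-p}.
\]
It is smooth in $H$, and $\eta\le\widehat E-\mu_1(H)\le n^{1/p}\eta$. Hence $\Lambda_n:=n^{2/3}(\widehat E-2)$ satisfies, for every array $Y$,
\begin{equation}\label{eq:soft}
0\le\Lambda_n-\lambda_1(Y^{(n)})\le n^{-1/3+2\epsilon}.
\end{equation}

\begin{lemma}\label{lem:deriv}
Let $\partial^k$ be a partial derivative of fixed order $k\ge1$ in the real and imaginary parts of the entries of $Y$. Then, deterministically,
\[
|\partial^k\Lambda_n|\lesssim n^{-1/3}\big(\Gamma_n^2\,n^{-\omega}\big)^k .
\]
\end{lemma}

\begin{proof}
In this proof we differentiate in the entries of $H$. With $\Theta:=n^{2\epsilon}\Gamma_n^2$, the claim becomes $|\partial^k\widehat E|\lesssim\Theta^k/n$.

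Let $R=(\widehat E-H)^{-1}$, so that $0<R\le\eta^{-1}$, and let $S=\Tr R^{p+1}$. The bound $\Im G_{aa}(E+\ii\eta)\le\Gamma_n$ has two consequences. Every normalized eigenvector satisfies $\|\bm u\|_\infty^2\le\eta\Gamma_n$, and every interval of length $\eta$ contains at most $2n\eta\Gamma_n$ eigenvalues. Therefore
\[
|(R^q)_{ab}|\le\eta\Gamma_n\Tr R^q,\qquad\Tr R\lesssim n\Gamma_n\log n .
\]
For $k\ge1$ and $l\ge0$, the derivative $\partial_E^l\partial^k\Psi$ at $\widehat E$ is a bounded linear combination of products $\prod_{s=1}^k(R^{q_s})_{a_sb_s}$ with $q_s\ge1$ and $\sum_sq_s=p+k+l$. Since $q\mapsto\Tr R^q$ is log-convex, we have $\Tr R^q\Tr R^{q'}\le\Tr R\,\Tr R^{q+q'-1}$ for $q,q'\ge1$. Thus
\[
|\partial_E^l\partial^k\Psi|\lesssim(\eta\Gamma_n)^k(\Tr R)^{k-1}\Tr R^{p+1+l}\lesssim n^{-1}\Theta^k\eta^{-l}S .
\]
Moreover $\partial_E\Psi=-pS$, and $|\partial_E^l\Psi|\lesssim\eta^{1-l}S$ for $l\ge1$.

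Differentiating $\Psi(\widehat E(H),H)=\eta^{-p}$ expresses $pS\,\partial^k\widehat E$ as a sum of terms $\partial_E^l\partial^{k_0}\Psi\prod_{s=1}^l\partial^{k_s}\widehat E$. Here $k_0+\dots+k_l=k$, and $1\le k_s<k$ for $s\ge1$. By induction on $k$, a term with $k_0\ge1$ is $\mathcal O(S\Theta^kn^{-1}(n\eta)^{-l})$, and a term with $k_0=0$ has $l\ge2$ and is $\mathcal O(S\Theta^k\eta(n\eta)^{-l})$. Since $n\eta\ge1$, both are $\mathcal O(S\Theta^k/n)$.
\end{proof}

\subsection{Lindeberg replacement: Proof of Proposition \ref{prop:series}}
For $N'\ge N$ define
\[
Z_n:=n^{\gamma'}(\pm\Lambda_n-\psi_n),\qquad\Phi:=\exp\Big(-\sum_{n=N}^{N'}\ee^{Z_n}\Big).
\]
As usual for soft maxima \cite{Chat05}, the derivative bounds for $\Phi$ do not depend on the number of terms. Indeed, the functions $y^j\ee^{-y}$ are bounded on $[0,\infty)$. So by the chain rule, a derivative of $\Phi$ is at most a constant times $\sum_\pi\prod_{B\in\pi}\max_n|\partial_BZ_n|$, where $\pi$ runs over the partitions of the set of differentiations.

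A \emph{modification} of $Y$ is an array obtained by resetting the entries at no more than two positions $e$ to values of modulus at most $b_{J_e}$. Let $\Xi$ be the supremum of $\Gamma_n$ over $N\le n\le N'$ and all modifications of $Y$. A modification changes at most four entries of $H$, each by $o(1)$. If $\Gamma_n(Y)\le7$, the resolvent identity shows that $\Gamma_n\le8$ for all modifications. By Lemma \ref{lem:local},
\[
\E\,\Xi^{12}\le8^{12}+\sum_{n\ge N}(2n)^{12}n^{-D}\lesssim1 .
\]
Write $\partial_e^a$ for any derivative of order $a$ in the real and imaginary parts of $y_e$. Note that $Z_n$ depends on $y_e$ only if $n\ge J_e$. Lemma \ref{lem:deriv} therefore gives, at every modification of $Y$,
\begin{equation}\label{eq:Phi}
|\partial_e^a\partial_f^{a'}\Phi|\lesssim\Xi^{12}J_e^{-\delta-a\omega}J_f^{-a'\omega},\qquad a\ge1,\quad a+a'\le6 .
\end{equation}
Below we Taylor expand around zero in one entry at a time. The coefficients are independent of that entry, and so is the supremum of the next derivative over its allowed values. Their expectations are controlled by \eqref{eq:Phi}. We also use $b_J^{-1}\lesssim J^{-\omega}$.

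\emph{Step 1: Third derivatives.} For $e=\{i,j\}$ with $i<j$, let $F(Y):=\partial_e^3\Phi|_{y_e=0}$. We claim that
\begin{equation}\label{eq:third}
|\E F(Y)|\lesssim J_e^{1-\delta-6\omega}.
\end{equation}
This improves \eqref{eq:Phi} by almost a factor $J_e^{-1/2}$. Gains of this kind are usually obtained by expanding resolvents along an unmatched index, as in \cite{LeeYin,SX}. Here we use a second replacement instead.

Replace the entries at the positions $f=\{k,j\}$, for $k\le N'$ and $k\ne i,j$, one by one by truncated Gaussian entries. All intermediate arrays are admissible. By a second order expansion in $y_f$, one replacement changes $\E F$ by at most a constant times
\[
J_e^{-\delta-3\omega}\big(b_{J_f}^{-3}J_f^{-\omega}+b_{J_f}^{-2}J_f^{-2\omega}+J_f^{-3\omega}\big)\lesssim J_e^{-\delta-3\omega}J_f^{-3\omega}.
\]
Since $J_f=\max(k,J_e)$ and $3\omega>1$, we have $\sum_fJ_f^{-3\omega}\lesssim J_e^{1-3\omega}$.

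After all these replacements, $\E F=0$. Indeed, changing the sign of all off-diagonal entries in row and column $j$ preserves the spectrum of every minor, and hence $\Phi$. So $F$ is an odd function of the vector $(y_f)_f$, whose law is now symmetric. This proves \eqref{eq:third}.

\emph{Step 2: Replacing all entries.} Pass from the truncated array $X$ to the truncated Gaussian array, one position of the $N'\times N'$ corner at a time. At an off-diagonal position of level $J$ we expand to third order. By \eqref{eq:Phi}, \eqref{eq:third} and the bound on the fourth moments, $\E\Phi$ changes by at most a constant times
\[
J^{-\delta}\big(b_J^{-3}J^{-\omega}+b_J^{-2}J^{-2\omega}+J^{1-6\omega}+J^{-4\omega}\big)\lesssim J^{-2-\delta/2}.
\]
At a diagonal position we expand to first order, and the change is at most a constant times
\[
J^{-\delta}\big(b_J^{-1}J^{-\omega}+J^{-2\omega}\big)\lesssim J^{-1-\delta/2}.
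\]
The sum over all positions is $\mathcal O(N^{-\delta/2})$, uniformly in $N'$.

By \eqref{eq:trunc}, the values of $\E\Phi$ for $X$ itself and for the Gaussian array differ by $o(1)$ as $N\to\infty$, uniformly in $N'$. Let $N'\to\infty$ and then $N\to\infty$. Then $\Phi$ converges boundedly to the indicator of $\{\sum_n\ee^{Z_n}<\infty\}$. By \eqref{eq:soft}, this is the event in Proposition \ref{prop:series}. \qed

\section{Tail estimates: Proof of Proposition \ref{prop:tails}}\label{sec:tails}

For $\beta=1$ we may assume that $n$ is even. Indeed, $\mu_1(X^{(n)})$ is monotone in $n$, and passing to $n\pm1$ shifts any $x\le\log n$ by $\mathcal O(n^{-1/3})$, which is harmless by \eqref{eq:reg}.

\subsection{Right tail}
Johnstone and Ma \cite[Theorems 1 and 2]{JM} proved that
\[
\sup_{s\ge0}\big|\Prob[\mu_1(X^{(n)})\le u_n+\tau_ns]-F_\beta(s)\big|\lesssim n^{-2/3}.
\]
Here $(u_n,\tau_n)=(2\sqrt n,n^{-1/6})$ for $\beta=2$, and $(u_n,\tau_n)=(2\sqrt{n-1/2},(n-1)^{-1/6})$ for $\beta=1$ and even $n$. A level $x\le\log n$ corresponds to $s=x+\mathcal O(n^{-1/3})$, which gives (a). For $x>\log n$, (a) follows by monotonicity.

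\subsection{Left tail}
The results of \cite{JM} are uniform only on half-lines bounded from below, so (b) needs an argument. Let $1\le x\le K(\log n)^{1/3}$, and let $\cK$ be the operator on $L^2(-x,\infty)$ with kernel $\int_0^\infty\Ai(u+s)\Ai(v+s)\dif s$. Then $F_2(-x)=\det(1-\cK)$.

\emph{Step 1: The inverse of $1-\cK$.} We show that
\begin{equation}\label{eq:inverse}
\|(1-\cK)^{-1}\|\le\ee^{Cx^{11/4}}=n^{o(1)}.
\end{equation}
(Precise asymptotics are in \cite{Bothner}.) Apply Lemma \ref{lem:contr} to a GUE matrix with $k=\lceil x^{5/4}\rceil$ and $\theta=1/k$. If $\lambda_1\le x^2$ and $\lambda_2\le-x$, then $\theta\lambda_1+(1-\theta)\bar\lambda_k\le-x+4x^{3/4}$. Let the matrix size tend to infinity at fixed $x$. By \eqref{eq:TW}, the number $\mathcal N$ of points of the Airy point process above $-x$ satisfies
\[
\Prob[\mathcal N\le1]\le1-F_2(x^2)+k^{k^2}F_2(-x+4x^{3/4})\le\ee^{Cx^{11/4}}F_2(-x).
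\]
Since $\Prob[\mathcal N\le1]=F_2(-x)\big(1+\Tr\cK(1-\cK)^{-1}\big)$, this proves \eqref{eq:inverse}.

\emph{Step 2: The complex case.} Let $\varphi_j$ be the orthonormal Hermite functions with $\varphi_0(y)=(2\pi)^{-1/4}\ee^{-y^2/4}$, and let $K_m(y,y')=\sum_{j<m}\varphi_j(y)\varphi_j(y')$. Recall that
\begin{equation}\label{eq:hermite}
\begin{gathered}
2\varphi_j'=\sqrt j\,\varphi_{j-1}-\sqrt{j+1}\,\varphi_{j+1},\qquad\varphi_j''=\big(\tfrac{y^2}4-j-\tfrac12\big)\varphi_j,\\
(\partial_y+\partial_{y'})K_m(y,y')=-\tfrac{\sqrt m}2\big(\varphi_m(y)\varphi_{m-1}(y')+\varphi_{m-1}(y)\varphi_m(y')\big).
\end{gathered}
\end{equation}
By \cite[Proposition 1]{JM}, for $u\ge-1$,
\[
j^{1/12}\varphi_j\big(2\sqrt{j+1/2}+j^{-1/6}u\big)=\Ai(u)+\mathcal O(j^{-2/3}\ee^{-u/2}),
\]
and the same holds for the $u$-derivatives.

Let $m\in\{n-1,n\}$ and $j\in\{m-1,m\}$, and put $a_j(u):=n^{1/12}\varphi_j(2\sqrt n+n^{-1/6}u)$. Then $a_j-\Ai$ and its derivative are $\mathcal O(n^{-1/3}\ee^{-u/3})$ for $u\ge0$. On $[-x,0]$, \eqref{eq:hermite} gives $a_j''=(u+\mathcal O(n^{-1/3}))a_j$. Both Airy functions $\Ai$ and $\mathrm{Bi}$ are bounded on the negative axis. So variation of constants and Gr\"onwall's inequality yield
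\begin{equation}\label{eq:airy}
|a_j(u)-\Ai(u)|\lesssim xn^{-1/3}\ee^{-u/3},\qquad u\ge-x .
\end{equation}
By \eqref{eq:hermite}, the rescaling of $K_m$ to $L^2(-x,\infty)$ has kernel
\[
\cK_m(u,v)=\frac12\sqrt{\frac mn}\int_0^\infty\big(a_m(u+s)a_{m-1}(v+s)+a_{m-1}(u+s)a_m(v+s)\big)\dif s .
\]
This is a sum of two products of Hilbert--Schmidt operators. Since $\ee^{Cx}=n^{o(1)}$, \eqref{eq:airy} implies
\begin{equation}\label{eq:kernel}
\|\cK_m-\cK\|_1\le n^{-1/3+o(1)},\qquad|\cK_m(u,v)-\cK(u,v)|\le n^{-1/3+o(1)}\ee^{-(u+v)/3},
\end{equation}
where $\|\cdot\|_1$ is the trace norm. Together with \eqref{eq:inverse}, this gives
\begin{equation}\label{eq:det}
\det(1-\cK_m)=F_2(-x)\det\big(1-(1-\cK)^{-1}(\cK_m-\cK)\big)=F_2(-x)(1+o(1)).
\end{equation}
For $m=n$ this is (b) in the complex case.

\emph{Step 3: The real case.} We derive a convenient form of the determinant formula of \cite{TW96}. Let $n$ be even, $m=n-1$, $E=2\sqrt n-n^{-1/6}x$ and $P_E=\Prob[\mu_1(X^{(n)})\le E]$. Put $\widehat\varphi_j(y)=\int_{-\infty}^y\varphi_j$. By de Bruijn's formula, $P_E^2$ is an $E$-independent multiple of $\det\mathsf A$, where
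\[
\mathsf A_{ij}=\int_{-\infty}^E(\widehat\varphi_i\varphi_j-\varphi_i\widehat\varphi_j)=\widehat\varphi_i(E)\widehat\varphi_j(E)-2\int_{-\infty}^E\varphi_i\widehat\varphi_j,\qquad0\le i,j\le m .
\]
Since $\mathsf A$ is antisymmetric and invertible, $\det(\mathsf A-\bm w\bm w^{\mathsf T})=\det\mathsf A$ for every real vector $\bm w$. Hence $P_E^2$ is a constant multiple of $\det(\int_{-\infty}^E\varphi_i\widehat\varphi_j)$.

We now change the basis $(\widehat\varphi_j)$. Let $\alpha:=\frac{\sqrt m}4\int_\R\varphi_{m-1}$, let $\chi_j:=\varphi_j$ for $j<m$, and let
\[
\chi_m(y):=\alpha\Big(1-\int_\R K_m(y,y')\dif y'\Big)+\frac{\sqrt m}2\int_0^y\varphi_{m-1}.
\]
As $m$ is odd, \eqref{eq:hermite} gives
\begin{equation}\label{eq:chi}
\chi_m'=2\alpha^2\varphi_m+\tfrac{\sqrt m}2\varphi_{m-1},\qquad\chi_m(-\infty)=0,\qquad\chi_m(\infty)=2\alpha .
\end{equation}
So all $\chi_j$ lie in the span of $\widehat\varphi_0,\dots,\widehat\varphi_m$.

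We also have $\int_\R\varphi_i\chi_j=\delta_{ij}$, and only $j=m$ needs checking. The first summand of $\chi_m$ is orthogonal to $\varphi_0,\dots,\varphi_{m-1}$ by construction, and to $\varphi_m$ by parity. The function $\int_0^y\varphi_{m-1}$ is orthogonal to $\varphi_0$ by parity, and to $\varphi_0',\dots,\varphi_{m-2}'$ by partial integration. It is therefore orthogonal to $\varphi_0,\dots,\varphi_{m-1}$. Its pairing with $\varphi_{m-1}'$ is $-1$, so its pairing with $\varphi_m$ is $2/\sqrt m$.

It follows that $P_E^2=\det(\delta_{ij}-\int_E^\infty\varphi_i\chi_j)$, the constant being fixed by letting $E\to\infty$. Take the Schur complement with respect to the last row and column, and rescale. With $h_n(u):=n^{-1/4}\chi_m(2\sqrt n+n^{-1/6}u)$ and pairings taken over $(-x,\infty)$, we obtain
\[
P_E^2=\det(1-\cK_m)\,Q_n,\qquad Q_n:=1-\langle a_m,h_n\rangle-\big\langle a_m,(1-\cK_m)^{-1}\cK_mh_n\big\rangle .
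\]
From $(\int_\R\varphi_{2k})^2=2\sqrt{2\pi}\,4^{-k}\binom{2k}k$ we get $2\alpha=n^{1/4}(1+\mathcal O(1/n))$. By \eqref{eq:chi} and \eqref{eq:airy}, $h_n$ is within $n^{-1/3+o(1)}$ of $h(u):=1-\int_u^\infty\Ai$, uniformly for $u\ge-x$.

Define $Q(x)$ like $Q_n$, with $\Ai,h,\cK$ in place of $a_m,h_n,\cK_m$. By \eqref{eq:inverse}, \eqref{eq:airy} and \eqref{eq:kernel},
\[
|Q_n-Q(x)|\le n^{-1/3+o(1)}.
\]
Letting $n\to\infty$ at fixed $x$ identifies $Q(x)=F_1(-x)^2/F_2(-x)$. By \eqref{eq:TW}, $Q(x)\ge\ee^{-Cx^{3/2}}=n^{-o(1)}$ in our range of $x$. Hence $Q_n=Q(x)(1+o(1))$ uniformly, and \eqref{eq:det} gives $P_E=F_1(-x)(1+o(1))$. \qed

\section{Proofs of Corollaries \ref{cor:second} and \ref{cor:iff}}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:second}]
For $s\in\R$ and large $n$, define $\phi_n$ by $I_\pm(\phi_n)=\frac13\log n+s\log\log n$. This sequence is eventually increasing. The terms of the two series in Theorem \ref{thm:main} are comparable to
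\[
n^{-1}(\log n)^{\frac23-\frac\beta2-s}\qquad\text{and}\qquad n^{-1}(\log n)^{\frac43-\frac\beta{48}-s},
\]
respectively. They are summable exactly when $s>\frac53-\frac\beta2$, respectively $s>\frac73-\frac\beta{48}$. This proves the first statement. For every $s$ we have $\phi_n=(\frac1{2\beta}\log n)^{2/3}+o(1)$ in the first case and $\phi_n=(\frac8\beta\log n)^{1/3}+o(1)$ in the second, which gives \eqref{eq:additive}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
If $\E|x_{12}|^4+\E x_{11}^2<\infty$, then \eqref{eq:mom} holds and Corollary \ref{cor:second} gives \eqref{eq:LFL}.

The converse is the argument of \cite{BaiYin}. Note that \eqref{eq:LFL} implies $\mu_1(X^{(n)})/\sqrt n\to2$. Suppose that $\E x_{11}^2<\infty$ and $\E|x_{12}|^4=\infty$. Then $\max_{k\le j}|x_{kk}|=o(\sqrt j)$ almost surely, while $\sum_{i<j}\Prob[|x_{ij}|>4\sqrt j]=\infty$. By the second Borel--Cantelli lemma there are infinitely many pairs $i<j$ with
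\[
\mu_1(X^{(j)})\ge|x_{ij}|+\tfrac12(x_{ii}+x_{jj})\ge3\sqrt j,
\]
so \eqref{eq:LFL} fails. If $\E x_{11}^2=\infty$, then in the same way $\|X^{(j)}\|\ge|x_{jj}|\ge3\sqrt j$ infinitely often. So \eqref{eq:LFL} cannot hold for both $X$ and $-X$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize
\bibitem{Agg} A.~Aggarwal, Bulk universality for generalized Wigner matrices with few moments, \emph{Probab. Theory Related Fields} 173 (2019).
\bibitem{BaiYin} Z.~D.~Bai, Y.~Q.~Yin, Necessary and sufficient conditions for almost sure convergence of the largest eigenvalue of a Wigner matrix, \emph{Ann. Probab.} 16 (1988).
\bibitem{BBD} J.~Baik, R.~Buckingham, J.~DiFranco, Asymptotics of Tracy--Widom distributions and the total integral of a Painlev\'e II function, \emph{Comm. Math. Phys.} 280 (2008).
\bibitem{minor} Z.~Bao, G.~Cipolloni, L.~Erd\H{o}s, J.~Henheik, O.~Kolupaiev, Decorrelation transition in the Wigner minor process, arXiv:2503.06549.
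\bibitem{LFL} Z.~Bao, G.~Cipolloni, L.~Erd\H{o}s, J.~Henheik, O.~Kolupaiev, Law of fractional logarithm for random matrices, arXiv:2503.18922.
\bibitem{BaoXu} Z.~Bao, R.~Xu, Secular dynamics and the LFL for $\beta$ corner process, arXiv:2611.15096.
\bibitem{tails} J.~Baslingker, R.~Basu, S.~Bhattacharjee, M.~Krishnapur, Optimal tail estimates in $\beta$-ensembles and applications to last passage percolation, \emph{Probab. Math. Phys.} 6 (2025).
\bibitem{BBBK} J.~Baslingker, R.~Basu, S.~Bhattacharjee, M.~Krishnapur, The Paquette--Zeitouni law of fractional logarithms for the GUE minor process and the Plancherel growth process, arXiv:2410.11836.
\bibitem{BB} R.~Basu, S.~Bhattacharjee, Limit theorems for extrema of Airy processes, arXiv:2406.11826.
\bibitem{BSS} J.~Batson, D.~Spielman, N.~Srivastava, Twice-Ramanujan sparsifiers, \emph{SIAM J. Comput.} 41 (2012).
\bibitem{Bothner} T.~Bothner, From gap probabilities in random matrix theory to eigenvalue expansions, \emph{J. Phys. A} 49 (2016).
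\bibitem{BMP} P.~Bourgade, K.~Mody, M.~Pain, Optimal local law and central limit theorem for $\beta$-ensembles, \emph{Comm. Math. Phys.} 390 (2022).
\bibitem{Chat05} S.~Chatterjee, A simple invariance theorem, arXiv:math/0508213.
\bibitem{Chat14} S.~Chatterjee, \emph{Superconcentration and Related Topics}, Springer, 2014.
\bibitem{Erdos} P.~Erd\H{o}s, On the law of the iterated logarithm, \emph{Ann. of Math.} 43 (1942).
\bibitem{Feller} W.~Feller, The general form of the so-called law of the iterated logarithm, \emph{Trans. Amer. Math. Soc.} 54 (1943).
\bibitem{FN} P.~J.~Forrester, T.~Nagao, Determinantal correlations for classical projection processes, \emph{J. Stat. Mech.} (2011).
\bibitem{HW} P.~Hartman, A.~Wintner, On the law of the iterated logarithm, \emph{Amer. J. Math.} 63 (1941).
\bibitem{HKM} Y.~He, A.~Knowles, M.~Marcozzi, Local law and complete eigenvector delocalization for supercritical Erd\H{o}s--R\'enyi graphs, \emph{Ann. Probab.} 47 (2019).
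\bibitem{James} A.~T.~James, Distributions of matrix variates and latent roots derived from normal samples, \emph{Ann. Math. Statist.} 35 (1964).
\bibitem{JM} I.~M.~Johnstone, Z.~Ma, Fast approach to the Tracy--Widom law at the edge of GOE and GUE, \emph{Ann. Appl. Probab.} 22 (2012).
\bibitem{KR} S.~Karlin, Y.~Rinott, Classes of orderings of measures and related correlation inequalities I, \emph{J. Multivariate Anal.} 10 (1980).
\bibitem{KS} S.~Kochen, C.~Stone, A note on the Borel--Cantelli lemma, \emph{Illinois J. Math.} 8 (1964).
\bibitem{LR} M.~Ledoux, B.~Rider, Small deviations for beta ensembles, \emph{Electron. J. Probab.} 15 (2010).
\bibitem{LeeYin} J.~O.~Lee, J.~Yin, A necessary and sufficient condition for edge universality of Wigner matrices, \emph{Duke Math. J.} 163 (2014).
\bibitem{PZ} E.~Paquette, O.~Zeitouni, Extremal eigenvalue correlations in the GUE minor process and a law of fractional logarithm, \emph{Ann. Probab.} 45 (2017).
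\bibitem{Pickands} J.~Pickands III, Upcrossing probabilities for stationary Gaussian processes, \emph{Trans. Amer. Math. Soc.} 145 (1969).
\bibitem{SX} K.~Schnelli, Y.~Xu, Convergence rate to the Tracy--Widom laws for the largest eigenvalue of Wigner matrices, \emph{Comm. Math. Phys.} 393 (2022).
\bibitem{Strassen} V.~Strassen, A converse to the law of the iterated logarithm, \emph{Z. Wahrsch. Verw. Gebiete} 4 (1966).
\bibitem{TW94} C.~A.~Tracy, H.~Widom, Level-spacing distributions and the Airy kernel, \emph{Comm. Math. Phys.} 159 (1994).
\bibitem{TW96} C.~A.~Tracy, H.~Widom, On orthogonal and symplectic matrix ensembles, \emph{Comm. Math. Phys.} 177 (1996).
\bibitem{Yang} X.~Yang, A law of fractional logarithm for nested complex sample covariance matrices, arXiv:2609.27804.
\end{thebibliography}

\end{document}
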